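\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\SLC}{SL(2,\mathbb C)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Boundary slopes at bounded distance from exceptional slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $a/b$ surgery on a knot in a homology sphere yields a
non-Haken small Seifert manifold. A theorem of Ishikawa, Mattman and
Shimokawa provides a strict boundary slope within $t/b$ of $a/b$, where
$t$ is a ratio of Culler-Shalen norms. We show that $t$ can be replaced
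by $3$ if $a$ is odd, and by $2$ if $a$ is even, whenever the meridian has
infinite order in the group of the base orbifold. Both constants are
sharp. For a hyperbolic knot in $S^3$ whose meridian is not a boundary
slope we also prove, with no condition on the order, that every
non-trivial exceptional slope $a/b$ lies within $1/b$ of the interval
spanned by the boundary slopes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is the exterior of a knot in an integral homology
$3$-sphere, and is assumed irreducible. Let $(\mu,\lambda)$ be the
meridian-longitude basis of $L=H_1(\p M,\Z)$. A class $\beta=a\mu+b\lambda$
has slope $r_\beta=a/b$. For primitive $\beta$ we write $M(\beta)$ for the
Dehn filling. If $M$ is hyperbolic and $M(\beta)$ is not, then $\beta$ is
{\em exceptional}. A {\em boundary class} is the class of a boundary curve
of an essential surface in $M$. It is {\em strict} if some such surface is
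not a fibre.

By a {\em small Seifert class} we mean a primitive class $\beta$ such that
$M(\beta)$ has finite first homology and is Seifert fibred over $S^2$ with
at most three cone points. Such a filling is irreducible and non-Haken.
If its fundamental group is not cyclic, there are three cone points, of
orders $p_1,p_2,p_3\ge 2$, and the {\em base group} is
\[
\Gamma=\langle g_1,g_2,g_3\mid g_1^{p_1}=g_2^{p_2}=g_3^{p_3}=g_1g_2g_3=1\rangle .
\]
In the cyclic case we put $\Gamma=1$. In both cases $\Gamma$ is a quotient
of $\pi_1(M)$.

Given independent $\alpha,\beta\in L$, let $s_{\tilde\gamma}$ be the slope
of $\gamma$ in the coordinates $(\alpha,\beta)$. Thus
$|s_{\tilde\gamma}|=\Delta(\gamma,\beta)/\Delta(\gamma,\alpha)$, where
$\Delta$ is the absolute value of the intersection number.
Ishikawa, Mattman and Shimokawa \cite[Theorem 1]{ims} proved that, if
$\|\cdot\|_0$ is the Culler-Shalen norm of a norm curve, then there are
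strict boundary classes $\gamma$ and $\delta$ with
\begin{equation}\label{eqims}
|s_{\tilde\gamma}|\le \|\beta\|_0/\|\alpha\|_0\le |s_{\tilde\delta}| .
\end{equation}
The left inequality places a boundary slope near each exceptional slope.
For cyclic classes it gives the constant $1$ found by Dunfield \cite{d},
and for finite classes the constant $3$. For a general small Seifert class
it gives $1+2A/s_0$, where $s_0$ is the minimal norm and $A$ counts
characters of the filling. We know of no universal bound for this
quantity.

Our main theorem replaces the ratio of norms by an absolute constant. It
assumes neither hyperbolicity nor the existence of a norm curve.

\begin{thm}\label{main}
Let $\beta=a\mu+b\lambda$ be a small Seifert class. Let $\alpha\in L$ be
non-zero in $H_1(M,\Z_2)$ and of infinite order in the base group. Then
there is a strict boundary class $\gamma$ such that
\begin{enumerate}
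\item $|s_{\tilde\gamma}|\le 3$ if $a$ is odd;
\item $|s_{\tilde\gamma}|\le 2$ if $a$ is even.
\end{enumerate}
For $\alpha=\mu$ and $b>0$ these read $|r_\gamma-r_\beta|\le 3/b$ and
$|r_\gamma-r_\beta|\le 2/b$.
\end{thm}

Neither constant can be lowered. Both are attained by the figure eight
knot, for which \eqref{eqims} gives $4$.

Our second theorem lowers the constant to $1$ for suitable $\alpha$, and
has no hypothesis on the base group.

\begin{thm}\label{one}
Let $M$ be the exterior of a hyperbolic knot in $S^3$ and let
$\beta=a\mu+b\lambda$, $b>0$, be exceptional. Assume that neither $\mu$ nor
$\beta$ is a boundary class. Then for every primitive $\alpha$ with
$\Delta(\alpha,\beta)=2$ there is a strict boundary class $\gamma$ with
$|s_{\tilde\gamma}|\le1$. In particular:
\begin{enumerate}
\item if $b=1$, there are finite strict boundary slopes
$r_\gamma\ge r_\beta-1$ and $r_\delta\le r_\beta+1$;
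\item if $b\ge2$, there is a strict boundary slope with
$|r_\gamma-r_\beta|\le 1/b$.
\end{enumerate}
\end{thm}

Let $r_m$ and $r_M$ be the least and greatest finite boundary slopes.

\begin{cor}\label{app}
Let $r=a/b$, $b>0$, be an exceptional slope of a hyperbolic knot in $S^3$.
\begin{enumerate}
\item There is a boundary slope within $3/b$ of $r$, except possibly when
$r$ is small Seifert and $\mu$ has finite order $d\ge4$ in the base group.
In that case there is one within $d/b$.
\item If $1/0$ is not a boundary slope, for instance if the knot is small,
then
\[
r_m-1/b\le r\le r_M+1/b .
\]
\end{enumerate}
\end{cor}

Motegi asked whether $r_m\le r\le r_M$ always holds; see \cite{ma} and
\cite[Conjecture 1]{im}. Ichihara and Mattman \cite{im} verified this for
several families, including alternating and Montesinos knots. For general
knots, the inequality $r_m-c\le r\le r_M+c$ was known with $c=1/2$ for
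cyclic slopes \cite{ma}, and with $c=5/2$ for finite slopes, or $c=1$ for
half-integral finite slopes \cite{im}. Those results do not restrict the
meridian. Under our restriction, Corollary~\ref{app}(2) lowers the two
constants for finite slopes to $1$ and $1/2$. For Seifert fillings with
infinite fundamental group it appears to give the first constant
independent of the knot.

We do not answer Motegi's question in full, and we do not obtain a
universal constant in the remaining case of Corollary~\ref{app}(1). In that
case the core of the surgery is freely homotopic to a power of an
exceptional fibre.

The norm $\|\beta\|_0$ counts the zeros of a trace function. We count the
same zeros with weights. By the residue theorem, the weighted count
vanishes if all boundary slopes are far from $r_\beta$. On the other hand,
the count is a sum over the characters of $\Gamma$, and we prove a
positivity property of traces in triangle groups which shows that this sum
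is not zero.

Section~\ref{secchar} collects what we need about the character variety and
locates the zeros. Section~\ref{secproofs} contains the positivity results
and the proofs of Theorems~\ref{main} and~\ref{one} and
Corollary~\ref{app}. Section~\ref{secex} treats the figure eight knot and
the trefoil.

\section{Character variety, ideal points, and Seifert surgery}\label{secchar}

Write $G=\pi_1(M)$ and regard $L$ as a subgroup of $G$. Let $R(M)$ and
$X(M)$ be the varieties of $\SLC$-representations and of their characters.
For $g\in G$ put $I_g(\chi)=\chi(g)$ and $f_g=I_g^2-4$. A {\em curve} will
mean an irreducible algebraic curve $Y\subset X(M)$ that contains an
irreducible character. Its smooth projective model is $\tilde Y$, and $Z_x$
and $\Pi_x$ denote orders of zero and pole at $x\in\tilde Y$. On a norm
curve, $f_\delta$ is non-constant for every non-zero $\delta\in L$, and
$\|\delta\|_0=\deg f_\delta$. A hyperbolic $M$ has a norm curve.

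We use three standard facts; see \cite{cs}, \cite[Chapter 1]{cgls},
\cite{bz} and \cite[Section 6]{ccgls}.
\begin{itemize}
\item[(C1)] For $x\in\tilde Y$ there are a finite extension $F$ of $\C(Y)$,
a valuation of $F$ over $x$, and an absolutely irreducible representation
$P:G\to SL(2,F)$ with $\tr P(g)=I_g$. A finitely generated subgroup of $G$
fixes a vertex of the associated tree exactly when its traces are finite
at $x$. In particular, $G$ fixes a vertex exactly when $x$ is not ideal.
\item[(C2)] If some $I_\delta$ with $\delta\in L$ has a pole at $x$, then
there are a strict boundary class $\gamma$ and $k>0$ such that
$\Pi_x(I_\delta)=k\Delta(\gamma,\delta)$ for all $\delta\in L$.
\item[(C3)] Every point of a curve is the character of a non-abelian
representation. The non-abelian reducible representations have only
finitely many characters, given by the roots of the Alexander polynomial.
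\end{itemize}

\begin{thm}[{\cite[Proposition 3.3]{hm} and its proof}]\label{hm}
For any $\rho\in R(M)$ we have $\dim H^1(G,\mathfrak{sl}_2)\ge1$. If
equality holds and $H^0(G,\mathfrak{sl}_2)=0$, then $R(M)$ is smooth of
dimension $4$ at $\rho$.
\end{thm}

Let $B^\circ$ denote the traceless part of a matrix $B$. If
$\delta,\epsilon\in L$ and $P(\epsilon)\ne\pm I$, then commutativity gives
\[
P(\delta)^\circ=z_{\delta/\epsilon}\,P(\epsilon)^\circ,
\qquad f_\delta=z_{\delta/\epsilon}^2\,f_\epsilon
\]
for a unique scalar $z_{\delta/\epsilon}$. Multiplying by a suitable $P(g)$
and taking traces shows that $z_{\delta/\epsilon}\in\C(Y)$.

The next lemma adapts \cite[Proposition 1.6.1]{cgls}. We include a proof
because we must allow $f_\epsilon$ to vanish identically.

\begin{lem}\label{tree}
Let $\delta$ be a primitive class which is not a boundary class, and suppose
$M(\delta)$ contains no closed orientable incompressible surface of positive
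genus. If $I_\delta$ is finite at $x$ and some $z_{\delta/\epsilon}$ vanishes
at $x$, then $x$ is not ideal.
\end{lem}

\begin{proof}
By (C1) and (C2), $L$ fixes a vertex. At any vertex fixed by $L$, the matrix
$P(\delta)$ is congruent to $\pm I$ modulo the maximal ideal. Hence
\begin{equation}\label{eqlink}
\text{$\delta$ fixes every neighbour of every vertex fixed by $L$.}
\end{equation}
Consider two-sided surfaces $S\subset M$ whose boundary is empty or has
class $\delta$. A {\em colouring} of $S$ is an equivariant assignment of
vertices to the components of $\tilde M\setminus\tilde S$ in the universal
cover, such that adjacent components receive equal or adjacent vertices.
An equivariant map from $\tilde M$ to the tree, sending each boundary
component to a vertex, gives a closed coloured surface. Let $c(S)$ be the
sum of the squares of the genera of the components of $S$.

Let $Q$ be a connected surface in a complementary region $N$, with one
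boundary circle on $S$ and any others on $\p M$, of class $\delta$. Suppose
that the stabiliser of a lift $\tilde Q\subset\tilde N$ fixes all neighbours
of the colour of $\tilde N$. Then surgery of $S$ along $Q$ gives a coloured
surface. Indeed, the regions joined by the slab $\tilde Q\times I$ are
permuted transitively by this stabiliser. So they have one colour, which we
give to the slab.

In particular, compressions in $M$ preserve colourability, and they do not
increase $c$. Once $S$ is incompressible, its spheres bound balls, and its
bounded components are $\p$-parallel since $\delta$ is not a boundary class.
Delete these components, with everything in the balls and product regions
they cut off, and give those regions the colour outside. The result is a
closed incompressible coloured surface without spheres. Choose one with
$c(S)$ least.

If $S\neq\emptyset$, it has a compressing disc $D$ in $M(\delta)$. We may
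assume that $Q=D\cap M$ is a planar surface whose other boundary circles
have class $\delta$. It lies in the region $N$ containing $\p M$, and
$\pi_1(Q)$ maps into the normal closure of $\delta$ in $\pi_1(N)$. By
\eqref{eqlink} we may surger along $Q$. This lowers $c$, a contradiction.
Hence $S$ is empty and $G$ fixes a vertex.
\end{proof}

From now on $\beta$ is a small Seifert class. Let $\Sigma$ be the set of
characters of non-abelian representations $\rho$ with $\rho(\beta)=\pm I$.
It is empty if $\Gamma=1$. Otherwise set
\[
\cT=\{(y_1,y_2,y_3): y_i=2\cos(k_i\pi/p_i),\ 1\le k_i\le p_i-1\}.
\]
For each $c\in\cT$ choose matrices $A_1,A_2,A_3\in\SLC$ which generate a
non-abelian group and satisfy $\tr A_i=y_i$ and $A_1A_2A_3=-I$. They define
a representation $\bar\rho_c:G\to\Gamma\to PSL(2,\C)$. Since $M$ is a
homology circle, $\bar\rho_c$ has exactly two lifts to $\SLC$.

\begin{lem}\label{four}
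The characters of these lifts are the elements of $\Sigma$. Each element of
$\Sigma$ arises from exactly four pairs consisting of a triple and a lift.
\end{lem}

\begin{proof}
Let $\rho$ be non-abelian with $\rho(\beta)=\pm I$. Its projective image has
cyclic abelianisation, so it is non-abelian. A finitely generated
non-abelian subgroup of $PSL(2,\C)$ with non-trivial centre is of dihedral
type and maps onto $\Z_2\oplus\Z_2$. Hence the regular fibre has trivial
projective image, and $\rho$ factors projectively through $\Gamma$. No $g_i$
is killed, as the image is not cyclic. This proves the first claim.

Now fix the conjugacy class of the projective semisimplification
$\bar\rho$. The corresponding triples form one orbit of
$\operatorname{Hom}(F_2,\pm1)$, where $F_2$ is free on $g_1,g_2$. The
corresponding characters form one orbit of $\operatorname{Hom}(G,\pm1)$. In
both cases the stabiliser is the group of homomorphisms
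$\operatorname{im}\bar\rho\to\{\pm1\}$ given by commutators in $\SLC$ with
elements centralising $\bar\rho$. If this group has order $k$, there are
$8/k$ pairs, distributed equally among $2/k$ characters.
\end{proof}

The remaining lemmas of this section are close to the calculation of Ben
Abdelghani and Boyer \cite{bb}. We need to know in addition that the points
of $\Sigma$ do lie on curves. If $M\subset S^3$, then $\mu$ normally
generates $G$. In that case a non-abelian $\rho$ has $\rho(\mu)\ne\pm I$,
and it is irreducible if $\tr\rho(\mu)=\pm2$.

\begin{lem}\label{local}
Let $\chi\in\Sigma$ and $\alpha\in L$. Suppose that $f_\alpha(\chi)\ne0$, or
that $M\subset S^3$ and $\alpha=\mu$. Then $\chi$ lies on exactly one curve
$Y_\chi$, exactly one point $x_\chi\in\tilde Y_\chi$ lies over it, and
$z_{\beta/\alpha}$ has a simple zero at $x_\chi$.
\end{lem}

\begin{proof}
Let $\rho$ be non-abelian with character $\chi$ and $\rho(\beta)=\pm I$.
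Then $\rho(\alpha)\ne\pm I$, and $\mathfrak{sl}_2$ has no non-zero invariant
vector.

We first show that $H^1(\pi_1(M(\beta)),\mathfrak{sl}_2)=0$. The value of a
cocycle on the central fibre is invariant, hence zero, so the cocycle
descends to $\Gamma$. The cocycles of $\Gamma$ form the kernel of the map
\[
\bigoplus_{i=1}^3(1-g_i)\mathfrak{sl}_2\to\mathfrak{sl}_2,\qquad
(u_1,u_2,u_3)\mapsto u_1+g_1u_2+g_1g_2u_3 .
\]
The source has dimension $6$. The map is onto, because a vector orthogonal
to its image is invariant. So the kernel has dimension $3$ and consists of
coboundaries.

It follows that $u\mapsto u(\beta)$ embeds $H^1(G,\mathfrak{sl}_2)$ in the
line fixed by $\alpha$. By Theorem~\ref{hm}, a neighbourhood of $\rho$ in
$R(M)$ consists of conjugates of a holomorphic disc $\rho_t$ transverse to
the orbit of $\rho_0=\rho$. Its tangent cocycle has $u(\beta)\ne0$. Thus
$\rho_t(\beta)^\circ=z(t)\rho_t(\alpha)^\circ$, where $z(t)$ has a simple
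zero at $0$. The character $\chi_t$ of $\rho_t$ is not constant. This is
clear if $\rho$ is irreducible, and otherwise follows from
$f_\beta=z^2f_\alpha$. By (C3), $\chi_t$ is irreducible for small $t\ne0$.
So $\chi_t$ parametrises a branch of a curve, on which
$z_{\beta/\alpha}=z(t)$ is a local coordinate.

It remains to show that every irreducible character near $\chi$ is some
$\chi_t$. This is immediate if $\chi$ is irreducible, so let $\chi$ be
reducible, and let irreducible characters $\chi'_n$ tend to $\chi$. Take
$\rho$ upper triangular with $\rho(\alpha)$ diagonal. Realise $\chi'_n$ by
$\rho'_n$ with $\rho'_n(\alpha)$ diagonal and tending to $\rho(\alpha)$. The
diagonal entries of $\rho'_n$ are then bounded, and so are all products of
an upper right entry with a lower left entry. Conjugate diagonally so that
the largest upper right entry on a finite generating set has modulus one.
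A subsequence now converges to a non-abelian upper triangular $\rho'$ with
the same diagonal as $\rho$, and $\rho'(\beta)=\pm I$. Such a representation
is unique up to conjugacy: diagonalise the image of $g_1$ and scale the
off-diagonal entry of the image of $g_2$. Hence the subsequence eventually
lies on our branch.
\end{proof}

\begin{lem}\label{zeros}
Assume that $\beta$ is not a boundary class. Let $Y$ be a curve and let
$x\in\tilde Y$ satisfy $f_\beta(x)=0$. Suppose that $f_\alpha(x)\ne0$, or that
$M\subset S^3$, $\alpha=\mu$ and $z_{\beta/\mu}(x)=0$. Then $x=x_\chi$ for some
$\chi\in\Sigma$.
\end{lem}

\begin{proof}
In both cases $z_{\beta/\alpha}(x)=0$. By Lemma~\ref{tree}, $x$ lies over a
character $\chi$. Reducing $P$ at a vertex fixed by $G$ gives a
representation $\rho$ with character $\chi$ and $\rho(\beta)=\pm I$. By (C3),
$\chi$ is also the character of a non-abelian $\rho'$. If
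$f_\alpha(\chi)\ne0$, then $\rho'(\beta)$ is diagonalisable, so it is $\pm I$.
Otherwise $\rho'$ is irreducible, and so is conjugate to $\rho$.
\end{proof}

\begin{lem}\label{sphere}
Let $M\subset S^3$ and assume that $\beta$ is not a boundary class.
\begin{enumerate}
\item If $\mu$ has finite order $d$ in $\Gamma$, then
$\|\beta\|_0\le d\|\mu\|_0$ on every norm curve.
\item Suppose that $\mu$ is not a boundary class. Then on every curve each
$z_{\delta/\mu}$ is finite wherever $f_\mu$ is finite, and $f_\mu$ is
non-constant on every $Y_\chi$. On a curve where $f_\mu$ is non-constant,
$Z_x(f_\beta)-Z_x(f_\mu)$ is $2$ at the points $x_\chi$ and $0$ elsewhere.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemmas~\ref{local} and~\ref{zeros}, $Z_x(f_\beta)-Z_x(f_\mu)$ is $2$ at
the points $x_\chi$ and is at most $0$ elsewhere. The quotient
$f_{d\mu}/f_\mu$ is the square of a polynomial in $I_\mu$. It vanishes on
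$\Sigma$, where $\rho(\mu)^d=\pm I$ and $\rho(\mu)\ne\pm I$. Hence
$\deg f_\beta\le\deg f_{d\mu}$.

(2) Suppose that $f_\mu$ is finite at $x$ and $z_{\delta/\mu}$ has a pole
there. Then $z_{\mu/\delta}(x)=0$, so $G$ fixes a vertex by Lemma~\ref{tree}.
By \eqref{eqlink}, the normal closure of $\mu$, which is $G$, fixes all
neighbours of every vertex fixed by $G$. So $G$ acts trivially on the tree,
contradicting the irreducibility of $P$.

If $f_\mu$ were constant on $Y_\chi$, then $z_{\beta/\mu}$ would have no poles
and would be constant, contrary to Lemma~\ref{local}. The last assertion
now follows from (C2) and Lemmas~\ref{local} and~\ref{zeros}.
\end{proof}

\section{Proofs}\label{secproofs}

The following identity takes the place of the comparison of degrees in
\cite{ims}. The residue theorem has been applied to other sums over
characters, notably sums of inverse torsions \cite{gky}.

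\begin{prop}\label{residue}
Assume that $\beta$ is not a boundary class, and let $Y$ be a curve on which
$f_\beta$ is non-constant. Let $g$ be a polynomial in the functions
$I_\delta$, $\delta\in L$, with $\Pi_x(g)<\Pi_x(I_\beta)$ at every pole $x$ of
$I_\beta$. Then
\[
\sum_{f_\beta(x)=0} Z_x(f_\beta)\,g(x)\,I_\beta(x)=0 .
\]
\end{prop}

\begin{proof}
Consider the form $g\,dI_\beta/f_\beta$ on $\tilde Y$. At a pole of $I_\beta$
of order $k$, its order is at least $-(k-1)-(k+1)+2k=0$. Elsewhere $g$ is
finite by (C2), so the form can have poles only at zeros of $f_\beta$. It
equals $(g/2I_\beta)\,df_\beta/f_\beta$, so its residue at such a zero is
$Z_x(f_\beta)g(x)I_\beta(x)/8$. The residues sum to zero.
\end{proof}

\subsection{Traces in a triangle group}

In this subsection $\Gamma$ is a hyperbolic triangle group. For $k\in\Z$
define polynomials by
\[
U_k(2\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta},\qquad
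V_k=U_k-U_{k-2} .
\]
Thus $U_{-1}=0$, $U_{-2-k}=-U_k$ and $V_k(2\cos\theta)=2\cos k\theta$.
Evaluate these in the variable $y_i$, whose {\em order} is $n=p_i$, and put
$J_i=U_{n-2}(y_i)$. As functions on $\cT$ we have $J_i=\pm1$,
$J_iU_k=U_{n-2-k}$, and
\begin{equation}\label{eqfusion}
U_jU_k=\sum_{l=0}^{\min(j,\,k,\,n-2-j,\,n-2-k)}U_{|j-k|+2l}
\qquad(0\le j,k\le n-2).
\end{equation}

Call the products $U_{k_1}(y_1)U_{k_2}(y_2)U_{k_3}(y_3)$ with
$0\le k_i\le p_i-2$ {\em simple}. The {\em parity} of such a product is
$(k_1,k_2,k_3)$ modulo $2$, and it is {\em even} if all $k_i$ are even. A
product of some of the $J_i$, possibly none, is a {\em sign}. The simple
elements are a basis of the functions on $\cT$. Their integer combinations
form a ring $\cR$, and their non-negative integer combinations form a
semiring $\cR_+$. We write $f\ge g$ if $f-g\in\cR_+$.

Declare the simple elements orthonormal. Multiplication by $f\in\cR$ is then
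self-adjoint, and its trace is $\Tr f=\sum_{c\in\cT}f(c)$. In one variable,
\eqref{eqfusion} gives $\Tr U_k=n-1-k$ for even $k\le n-2$, and $\Tr U_k=0$
for odd $k$. So a simple element has positive trace if it is even, and
trace zero otherwise. Let $f^0$ be the value of $f$ at the point $c_0$ where
$y_i=2\cos(\pi/p_i)$. A simple $u$ has $u^0\ge1$, with equality only for
signs.

We need a cone slightly larger than $\cR_+$. If all $p_i\ge3$, put $E=0$.
Otherwise let $y$ and $z$ be the two variables of order greater than $2$,
with $z$ of the larger order, and put
\[
E=\sigma^2-2,\qquad
\sigma=\begin{cases} U_2(z)&\text{if $y$ has order $3$,}\\
yz&\text{if $y$ has order at least $4$.}\end{cases}
\]
The order of $z$ is at least $7$ in the first case and at least $5$ in the
second. Set $\cP=\cR_++\cR_+E$. Every non-zero $f\in\cP$ has $f^0>0$.

\begin{lem}\label{cone}
Suppose that $E\ne0$.
\begin{enumerate}
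\item If $u$ is simple and is not a sign, then $uE\ge0$.
\item $E^2-4\in U_2(z)+\cP$. In particular, $\cP$ is closed under products.
\item $\Tr f\ge0$ for all $f\in\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eqfusion}, $\sigma u$ has at least two terms. So
$\langle\sigma^2u,u\rangle\ge2$.

(2) If $\sigma=yz$, then $\sigma^3=(2y+U_3(y))(2z+U_3(z))$, and
\[
E^2-4=\sigma(\sigma^3-4\sigma)\ge 2y^2zU_3(z)\ge U_2(z).
\]
If $\sigma=U_2(z)$, then $E=U_4+U_2-1$ and
$E^2-4=E+U_2+(U_4+3U_6+U_8)$. The bracket is $0$ for order $7$, is
$U_4+2U_6$ for order $8$, and has no negative term for larger orders.

(3) By (1) it suffices to show $\Tr(J\sigma^2)\ge2\Tr J$ for each sign $J$.
Both traces factor over the variables. In a variable of order $n\ge4$,
inserting $U_1^2$ multiplies $\Tr1$ by $2(n-2)/(n-1)$ and $\Tr J_i$ by $4$.
For $n\ge7$ and $U_2^2$ the factors are $3(n-3)/(n-1)$ and $9$. In each case
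the total factor is at least $2$.
\end{proof}

Regard each $A_i$ as a matrix-valued function on $\cT$, and let $\hat\Gamma$
be the group these functions generate. Since $A_i^{p_i}=-J_iI$, it is a
central extension of $\Gamma$ by the elements $\pm JI$, with $J$ a sign.
Traces of elements of $\hat\Gamma$ lie in $\cR$. Evaluation at $c_0$ gives
the usual action of $\Gamma$ on $\HH$, and the words hyperbolic and elliptic
refer to this action.

\begin{prop}\label{positive}
If $w\in\hat\Gamma$ is hyperbolic, then $\tr w$ or $-\tr w$ lies in $\cP$.
\end{prop}

The ring $\cR$ is a product of Verlinde fusion rings, over which Coxeter
groups are realised in \cite{eh,hp}. Our induction is modelled on the usual
proof that a root is positive or negative. For the modular group, the
analogous property of traces is the unimodality studied in \cite{kr,kor},
where exceptions of the form $\sigma^2-2$ also occur. Step~3 below is a
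variant of part of Knapp's classification \cite{k}.

\begin{proof}
The numbers $|\tr w|^0$ form a closed discrete set, and we use induction on
them. At a vertex $v$ of the tiling of $\HH$, of type $i$, there is a unique
conjugate $A_v$ of $A_i$ fixing $v$. It rotates through $2\pi/p_i$, and all
these rotations have the same sense.

\smallskip\noindent{\em Step 1: descent at a vertex.}
For a vertex $v$ of order $p$ define $R_v\ge0$ by $\sinh R_v=\cot(\pi/p)$.
Let $vv'$ be an edge of a tile with angles $\theta,\theta',\theta''$. Then
\[
\cosh d(v,v')=\frac{\cos\theta''+\cos\theta\cos\theta'}{\sin\theta\sin\theta'}
<\frac{1+\cos\theta\cos\theta'}{\sin\theta\sin\theta'}=\cosh(R_v+R_{v'}).
\]
The axis of $w$ meets some edge, so some vertex $v$ lies at a distance
$D<R_v$ from it. The order $p$ of $v$ is at least $3$. Put $A=A_v$ and
$\tau_i=\tr(A^iw)$, and replace $w$ by $-w$ if needed so that $\tau_0^0>0$.
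If $\ell$ is the translation length of $w$, then
\[
\tau_{\pm1}^0\ge 2\cosh(\ell/2)\cos(\pi/p)-2\sinh(\ell/2)\sinh D\,\sin(\pi/p)>0 .
\]
Let $j$ be the least positive integer with $\tau_j^0\le0$. Since
$\tau_{p-1}^0=-\tau_{-1}^0<0$, we have $2\le j\le p-1$. With $U_k$ evaluated
at $\tr A$, the Cayley-Hamilton theorem gives
\[
\tau_0=U_{j-1}\tau_{j-1}+U_{j-2}(-\tau_j).
\]
Both $\tau_{j-1}^0$ and $-\tau_j^0$ are smaller than $\tau_0^0$. Equality
could hold only if $U_{j-1}^0=1$ and $\tau_j^0=0$, but the first condition
forces $j=p-1$.

Suppose that each of $A^{j-1}w$ and $A^jw$ is either hyperbolic or of the
form $\pm JA_{v'}^{\pm1}$. Then $\tau_{j-1}$ and $-\tau_j$ lie in $\cP$, and
we are done. Otherwise, after renaming $j$ and discarding a central factor,
\[
w=A^jB^k,\qquad 1\le j\le p-1,\quad 2\le k\le q-2,
\]
where $B=A_{v'}$ for a vertex $v'\ne v$ of order $q\ge4$.

\smallskip\noindent{\em Step 2: products of two rotations.}
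Put $T=-\tr(A^jB^k)$ and $t=-\tr(AB)$. We have
\[
T^0=2\sin\tfrac{j\pi}{p}\sin\tfrac{k\pi}{q}\cosh d(v,v')
-2\cos\tfrac{j\pi}{p}\cos\tfrac{k\pi}{q}>-2 ,
\]
so $T^0>2$. In the same way $t^0>-2$. Write $U'$ for the polynomials
evaluated at $\tr B$. Expanding $A^j=U_{j-1}A-U_{j-2}I$, and $B^k$ likewise,
gives
\begin{equation}\label{eqbilinear}
T=U_{j-1}U'_{k-1}\,t+U_jU'_{k-2}+U_{j-2}U'_k .
\end{equation}
The last two terms lie in $\cR_+$. If $AB$ is hyperbolic, then
$2<t^0<T^0$, because $U'_{k-1}$ is not a sign. So $t\in\cP$ by induction,
and $T\in\cP$.

Suppose then that $AB$ is elliptic, with fixed vertex $v''$. Number the
types so that $v''$ has type $3$. The triangle $vv'v''$ has angles $\pi/p$,
$\pi/q$ and $m\pi/p_3$, where $1\le m<p_3$. If $m=1$, then $t=Jy_3\ge0$ for
a sign $J$. So assume $m\ge2$.

\smallskip\noindent{\em Step 3: the possible triangles.}
The union of this triangle and its mirror image in $vv'$ has its sides
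paired by $A$ and $B$. Hence the double of the triangle is a sphere which
maps to $\HH/\Gamma$ as a branched cover, of degree $N$ say. The local
degrees at $v,v',v''$ are $1,1,m$. Over the $i$th cone point lie $e_i$ of
the points $v,v'$, and $n_i$ points other than $v,v',v''$, each of local
degree $p_i$. Counting degrees and using the Riemann-Hurwitz formula,
\begin{gather*}
N=e_1+n_1p_1=e_2+n_2p_2=e_3+m+n_3p_3,\\
n_1+n_2+n_3=N-1 .
\end{gather*}
The product of loops around all these points is trivial. A loop around one
of the $n_i$ points maps to the central element $\pm J_iI$. At $c_0$ we have
$ABA_{v''}^m=-I$, as for any triangle. Hence
$ABA_{v''}^m=-\prod J_i^{n_i}I$, and
\begin{equation}\label{eqt}
t=J_1^{n_1}J_2^{n_2}J_3^{n_3}\,V_m(y_3).
\end{equation}

If all $p_i\ge3$, adding the three expressions for $N$ gives
$3N\ge2+m+3(N-1)$, which is false. So we may take $p_1=2$. Then $J_1=1$,
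$e_1=0$ and $e_2+e_3=2$. Eliminating $N$ and $n_1$ yields
\[
e_3+2n_3=(p_2-2)n_2,\qquad m=e_2+\frac{2e_3-\eta n_3}{p_2-2},
\]
where $\eta=(p_2-2)(p_3-2)-4\ge1$.

If $e_3=0$, then $m=2$ and $n_2=n_3=0$. If $e_3=1$, then $p_2$ is odd and at
most $4$, so $p_2=3$. Thus $v'$ has type $3$ whenever $e_3\ge1$. If in that
case $m=2$, then $U'_{k-1}t$ is a sign times $U'_{k+1}+U'_{k-3}\ge0$, and
$T\ge0$ by \eqref{eqbilinear}. If $m\ge3$, then $p_2=3$. Four possibilities
for $(e_3,m,n_2,n_3)$ remain:
\[
(0,2,0,0),\qquad(1,3,1,0),\qquad(2,4,2,0),\qquad(2,3,4,1).
\]

\smallskip\noindent{\em Step 4: the four cases.}
Replacing $(j,k)$ by $(p-j,q-k)$ multiplies $T$ by a sign. When $v$ and $v'$
have the same type, \eqref{eqbilinear} can be written as
\begin{equation}\label{eqsame}
T=(t+2)U_{j-1}U_{k-1}-U_{|j-k|}+U_{|j-k|-2}.
\end{equation}

{\em Case $(0,2,0,0)$.} Here $t+2=y_3^2\ge1$. If $j\ne k$, then $T\ge0$ by
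\eqref{eqfusion} and \eqref{eqsame}. If $j=k$, then
$T=y_3^2U_{k-1}(y_2)^2-2$. For $p_3\ge4$ this is at least
$y_2^2y_3^2-2=E$. For $p_3=3$ we have $y_3^2=1$, and $T^0>2$ forces
$3\le k\le p_2-3$. So $T\ge U_2(y_2)^2-2=E$.

In the other cases $p_2=3$ and $J_2=y_2$. Put $n=p_3\ge7$, and evaluate all
polynomials at $y_3$.

{\em Case $(1,3,1,0)$.} Here $p=3$, so we may assume $j=1$. Then
\[
T=J_2(U_{k+2}+U_{k-2}+U_{k-4}).
\]
This lies in $\cR_+$ for $2\le k\le n-3$, and equals $J_2J_3E$ for $k=n-2$.

{\em Case $(2,4,2,0)$.} Here $t=V_4$. If $j$ is $1$ or $n-1$, we may assume
$j=1$, and then
\[
T=U_{k+3}+U_{k-1}+U_{k-3}+U_{k-5}.
\]
For $4\le k\le n-4$ no term is negative. For $k=2,3,n-3,n-2$ the sum is
\[
U_5,\qquad U_6+U_2,\qquad J_3(U_6+E),\qquad J_3(U_5+U_3),
\]
respectively. All of these lie in $\cP$.

Now let $2\le j\le n-2$. Since \eqref{eqsame} is symmetric we may assume
$j\ge k$. Its first term is $W_jW_k$, where
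$W_j=V_2U_{j-1}=U_{j+1}+U_{j-3}\ge0$. If $j>k$, we need $W_jW_k\ge U_{j-k}$.
This term occurs in $U_{j+1}U_{k+1}$ if $j\le n-3$, in $U_{j-3}U_{k-3}$ if
$k\ge3$, and in $U_{n-5}U_3$ if $(j,k)=(n-2,2)$. If $j=k$, then
$T=W_k^2-2$. Either $W_k$ has two terms and $T\ge0$, or $W_k^2=U_3^2$ and
$T\ge E$.

{\em Case $(2,3,4,1)$.} Here $n=7$ and $t=J_3V_3$. At the triple
$(0,1,2\cos\frac{2\pi}7)$ we would have
\[
\tr(A^{-1}B)=y_3^2+t=4\cos^2\tfrac{2\pi}{7}+2\cos\tfrac{\pi}{7}>2 .
\]
But that representation is unitary, since the triangle with angles $\pi/2$,
$\pi/3$, $2\pi/7$ is spherical. So this case does not occur.
\end{proof}

Changing the signs of two of the $A_i$ multiplies the trace of a word by
$\pm1$. So the terms of a trace have at most two parities, and these differ
by $(1,1,1)$. Call $f\in\cR$ {\em invariant} if changing the signs of any
two variables fixes it. Its terms then have parity $(0,0,0)$ or $(1,1,1)$,
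and they are all even if some $p_i=2$.

\begin{lem}\label{parity}
If all $p_i\ge3$ and $w$ is hyperbolic, then $\tr w$ has terms of two
different parities.
\end{lem}

\begin{proof}
Let $p_1$ be the smallest order, and let $c_1$ be obtained from $c_0$ by
changing the sign of $y_1$. If only one parity occurred, $|\tr w|$ would take
the same value at $c_0$ and $c_1$. The character at $c_1$ is that of the
rotation group of a triangle with angles $\pi-\pi/p_1$, $\pi/p_2$, $\pi/p_3$.
If this triangle is spherical or Euclidean, then $|\tr w(c_1)|\le2$, a
contradiction.

If it is hyperbolic, map a tile conformally onto it, respecting vertices.
As in \cite{cw}, Schwarz reflection extends this map to an equivariant
holomorphic map $\HH\to\HH$. The extension has branch points of degree
$p_1-1\ge2$, so it strictly decreases distances. Hence
$|\tr w(c_1)|<|\tr w(c_0)|$, again a contradiction.
\end{proof}

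\begin{prop}\label{sums}
Let $T=\pm\tr w\in\cP$, where $w$ is hyperbolic.
\begin{enumerate}
\item If $T$ is invariant, then $\Tr\bigl(T(T^2-4)\bigr)>0$.
\item If all $p_i$ are odd and $J=J_1J_2J_3$, then
$\Tr\bigl(J(T^2-4)\bigr)>0$.
\item Suppose that $p_1$ and $p_2$ are even, and that $T$ changes sign when
$y_1$ and $y_2$ both do. Then $\Tr\bigl(J(T^2-4)\bigr)>0$ for $J=J_1J_2$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose $T\notin\cR_+$. Then some $p_i=2$, and by
Lemma~\ref{cone}(1) we can write $T=J'E+T'$, with $J'$ a sign and
$T'\in\cP$. By Lemma~\ref{cone}(2), $T^2-4\in U_2(z)+\cP$. Let $H=T$ in
case (1) and $H=J$ in case (3). Then $HU_2(z)$ is a non-zero element of
$\cR_+$ whose terms are all even. By Lemma~\ref{cone}(3),
\[
\Tr\bigl(H(T^2-4)\bigr)\ge\Tr\bigl(HU_2(z)\bigr)>0 .
\]

Now let $T\in\cR_+$. For simple $u$ and $v$ put
$N_{uv}=\langle Tu,v\rangle$. This is a symmetric matrix of non-negative
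integers, and
\begin{equation}\label{eqrow}
\sum_vN_{uv}v^0=T^0u^0>2u^0 .
\end{equation}
The element $u_*=\prod_iU_{\lfloor p_i/2\rfloor-1}(y_i)$ maximises $u^0$, so
its row sum exceeds $2$.

(1) The element $T$ has an even term; when all $p_i\ge3$ this is
Lemma~\ref{parity}. By \eqref{eqfusion}, $u_*^2$ contains every even simple
element. So $N_{u_*u_*}\ge1$. We have
\[
\Tr T^3\ge\sum_uN_{uu}\Bigl(N_{uu}^2+3\sum_{v\ne u}N_{uv}^2\Bigr).
\]
If $N_{uu}$ is $1$ or $2$, then by \eqref{eqrow} its row has another non-zero
entry. So the bracket is at least $4$ whenever $N_{uu}\ge1$, with equality
only if the row sum is $2$. It exceeds $4$ for $u_*$. Hence
$\Tr T^3>4\Tr T$.

(2) Here $J$ has parity $(1,1,1)$, so $\Tr J=0$. By Lemma~\ref{parity},
$JT^2\in\cR_+$ has an even term.

(3) Multiplication by $J$ permutes the simple elements. Let $\Phi$ be its
fixed set, so that $\Tr J=|\Phi|$ and $u_*\in\Phi$. All elements of $\Phi$
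have the same indices $k_1,k_2$, while $k_1+k_2$ is odd for each term of $T$.
So $N_{uv}=0$ for $u,v\in\Phi$. In the sum
$\Tr(JT^2)=\sum_{u,v}N_{uv}N_{u,Jv}$, keep only the terms with $u\in\Phi$ or
$v\in\Phi$. This gives
\[
\Tr(JT^2)\ge2\sum_{u\in\Phi}\sum_vN_{uv}^2 .
\]
For $u\in\Phi$, the element $Tu$ is non-zero, is fixed by $J$, and has no term
in $\Phi$. So the inner sum is at least $2$, and it exceeds $2$ for $u_*$.
Hence $\Tr(JT^2)>4\Tr J$.
\end{proof}

\subsection{Boundary slopes}

We first note that $\Gamma$ is hyperbolic if some $\alpha$ which is non-zero
in $H_1(M,\Z_2)$ has infinite order in it. Indeed, the only Euclidean
triangle group with cyclic abelianisation has orders $(2,3,6)$. Its
abelianisation is $\Z_6$, in which $\alpha$ is non-zero, and its elements of
infinite order lie in the commutator subgroup.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\beta$ is a boundary class, it is strict because $a\ne0$, and we take
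$\gamma=\beta$. Assume that it is not. Let $e=1$ if $a$ is odd and $e=0$ if
$a$ is even. Suppose that $|s_{\tilde\gamma}|>2+e$ for every strict boundary
class $\gamma$.

Put $g=I_\alpha^ef_\alpha$. By (C2), $\Pi_x(g)<\Pi_x(I_\beta)$ at every pole
of $I_\beta$ on every curve. Apply Proposition~\ref{residue} once to each of
the distinct curves $Y_\chi$ with $\chi\in\Sigma$ and $f_\alpha(\chi)\ne0$.
By Lemmas~\ref{local} and~\ref{zeros}, the zeros of $f_\beta$ at which
$f_\alpha\neq0$ are the corresponding points $x_\chi$, and they are double.
At all other zeros $g$ vanishes. Adding the identities, we get
\begin{equation}\label{eqvanish}
\sum_{\chi\in\Sigma}\bigl(I_\beta I_\alpha^ef_\alpha\bigr)(\chi)=0 .
\end{equation}
We now evaluate this sum by Lemma~\ref{four}.

Let $a$ be odd. Then $\alpha+\beta$ vanishes in $H_1(M,\Z_2)$, so it is a
product of squares in $G$. Lift the images of the squared elements to
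$\hat\Gamma$, and let $w$ be the product of the squares of these lifts. Both
lifts of $\bar\rho_c$ send $\alpha+\beta$ to $w(c)$, and $\tr w$ is
invariant. The element $w$ is hyperbolic, so $\tr w=\pm T$ with $T\in\cP$.
On either lift we have
$I_\alpha I_\beta=2I_{\alpha+\beta}=\pm2T(c)$ and $f_\alpha=T(c)^2-4$, with a
sign independent of $c$. So the sum in \eqref{eqvanish} is
$\pm\Tr(T(T^2-4))$. This contradicts Proposition~\ref{sums}(1).

Let $a$ be even. The two lifts of $\bar\rho_c$ agree on $\beta$. They send it
to $I$ exactly when $\bar\rho_c$ lifts to the group
\[
\pi_1(M(\beta))=\langle g_1,g_2,g_3,h\mid h\text{ central},\
g_i^{p_i}=h^{l_i},\ g_1g_2g_3=1\rangle ,
\]
where $l_i$ is prime to $p_i$. Such a lift has the form
$h\mapsto\varepsilon I$, $g_i\mapsto\varepsilon_iA_i$, with
$\varepsilon,\varepsilon_i\in\{\pm1\}$ satisfying
\begin{equation}\label{eqlift}
\varepsilon_1\varepsilon_2\varepsilon_3=-1,\qquad
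-\varepsilon_i^{p_i}J_i(c)=\varepsilon^{l_i}.
\end{equation}
The first homology of $M(\beta)$ is cyclic, of even order
$|l_1p_2p_3+p_1l_2p_3+p_1p_2l_3|$. This leaves two possibilities.

In the first, all $p_i$ are odd and $l_1+l_2+l_3$ is even. We put
$J=J_1J_2J_3$. In the second, exactly two orders are even, say $p_1$ and
$p_2$. We put $J=J_1J_2$. Here the surjection $G\to\Z_2$ factors through
$\Gamma$, so a word for $\alpha$ has odd total exponent in $g_1$ and $g_2$.
Its trace therefore satisfies the hypothesis of Proposition~\ref{sums}(3).

In both cases \eqref{eqlift} is solvable exactly when $J(c)=1$, so
$I_\beta=2J(c)$. Let $T\in\cP$ be, up to sign, the trace of a word for
$\alpha$. The sum in \eqref{eqvanish} is $\Tr(J(T^2-4))$. This contradicts
Proposition~\ref{sums}(2) or (3).
\end{proof}

For the second theorem we need a consequence of the orbifold theorem.

\begin{thm}[\cite{bp}]\label{orb}
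Let $K\subset S^3$ be a hyperbolic knot and let $d\ge3$. The orbifold with
underlying space $S^3$ and cone angle $2\pi/d$ along $K$ is hyperbolic,
unless $d=3$ and $K$ is the figure eight knot.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{one}]
Since $\beta$ is not a boundary class, $a\ne0$, and $M(\beta)$ is irreducible
and atoroidal. By geometrisation, $\beta$ is a small Seifert class. Write
$\alpha=2\kappa-\beta$, where $\kappa\in L$ and $\Delta(\kappa,\beta)=1$. In
$\Gamma$ we have $\mu=\kappa^{\pm b}$.

Suppose that $|s_{\tilde\gamma}|>1$ for all strict boundary classes. By (C2),
on every curve,
\begin{equation}\label{eqpoles}
\Pi_x(I_\alpha)<\Pi_x(I_\beta)\quad\text{at each pole $x$ of $I_\beta$.}
\end{equation}
Let $Y$ be a curve on which $f_\mu$ is non-constant. Then $f_\beta$ is also
non-constant, by (C2). Apply Proposition~\ref{residue} with $g=I_\alpha$. At
a zero of $f_\beta$ we have $I_\alpha I_\beta=2I_{2\kappa}$. At a zero of
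$f_\mu$ we have $f_\kappa=0$ by Lemma~\ref{sphere}(2), so $I_{2\kappa}=2$. The
multiplicities in that lemma now give
\begin{equation}\label{eqcount}
\deg(f_\mu|_{\tilde Y})+\sum_{\chi\in\Sigma\cap Y}I_{2\kappa}(\chi)=0 .
\end{equation}
This applies in particular to every $Y_\chi$. These curves partition
$\Sigma$.

Suppose first that $\mu$ has infinite order in $\Gamma$. Then so does
$\kappa$. Let $w\in\hat\Gamma$ lie over $\kappa$. By
Proposition~\ref{positive}, $\tr w^2\in\cP$. By Lemmas~\ref{four}
and~\ref{cone}(3), the sum of $I_{2\kappa}$ over $\Sigma$ is
$\frac12\Tr(\tr w^2)\ge0$. Summing \eqref{eqcount} over the distinct curves
$Y_\chi$ gives a contradiction.

Now suppose that $\mu$ has finite order $d$. If $\Gamma\ne1$, then $\kappa$ is
conjugate to a power of some $g_i$, say $g_1$, and so is $\mu$. Both
normally generate $\Gamma$, and a triangle group with all orders at least
$2$ is non-trivial. So both exponents are prime to $p_1$, and $d=p_1$.

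Let $d\le2$, and work on a norm curve. On $\Sigma$, which is empty if $d=1$,
we have $f_\alpha=0$ and $f_\mu\ne0$. So $z_{\alpha/\mu}$ vanishes at each
point $x_\chi$. By Lemma~\ref{sphere}(2), $Z_x(f_\alpha)\ge Z_x(f_\beta)$ for
all $x$. Hence $\|\alpha\|_0\ge\|\beta\|_0$, contrary to \eqref{eqpoles}.

Let $d\ge3$, and put $N=(p_2-1)(p_3-1)$. By Lemma~\ref{four},
\[
\sum_{\chi\in\Sigma}I_{2\kappa}(\chi)
=\frac N2\sum_{k=1}^{d-1}2\cos\frac{2\pi k}{d}=-N ,
\]
and exactly $N$ points of $\Sigma$ satisfy $I_\mu^2=4\cos^2(\pi/d)$. The
figure eight knot has $\|\beta\|_0\ge4\|\mu\|_0$ by \eqref{eqeight} below, so
for that knot $d\ne3$ by Lemma~\ref{sphere}(1). Thus Theorem~\ref{orb}
applies.

Lift the holonomy of the orbifold to a representation of $G$ in $\SLC$, with
character $\chi'$. It satisfies $I_\mu^2=4\cos^2(\pi/d)$. It is not in
$\Sigma$, since the characters in $\Sigma$ are real and that of a cocompact
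Kleinian group is not. An irreducible character which is non-central on $L$
is not isolated in $X(M)$ \cite[Proposition 3.2.1]{cs}, so $\chi'$ lies on a
curve $Y'$. By local rigidity of the closed hyperbolic orbifold, $f_\mu$ is
non-constant on $Y'$.

Sum \eqref{eqcount} over the distinct curves among $Y'$ and the $Y_\chi$. We
find that $f_\mu$ has total degree $N$ on them. But it takes one value at
$N+1$ distinct points. This contradiction proves the first assertion.

The inequality $|s_{\tilde\gamma}|\le1$ says that $\gamma$ or $-\gamma$ is a
non-negative combination of $\kappa$ and $\beta-\kappa$. For $b=1$ take
$\kappa=\mu$ and $\kappa=-\mu$ in turn, and recall that $\mu$ is not a
boundary class. For $b\ge2$ take $\kappa$ and $\beta-\kappa$ to be the two
Farey parents of $\beta$. Their slopes lie within $1/b$ of $r_\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{app}]
We may assume that $r$ is not a boundary slope. As above, it is then small
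Seifert. If $\mu$ has infinite order in $\Gamma$, part (1) follows from
Theorem~\ref{main}. If $\mu$ has finite order, it follows from
Lemma~\ref{sphere}(1) and \eqref{eqims}. Part (2) follows from
Theorem~\ref{one}. The meridian of a small knot in $S^3$ is not a boundary
class, by \cite[Theorem 2.0.3]{cgls}.
\end{proof}

\section{Examples}\label{secex}

The first example shows that the constants in Theorem~\ref{main} are sharp.
The second shows the role of the hypotheses.

\subsection{The figure eight knot}

The strict boundary slopes are $\pm4$, and the norm is
\begin{equation}\label{eqeight}
\|a\mu+b\lambda\|_0=2|a-4b|+2|a+4b| ;
\end{equation}
see \cite[Section 4.2]{ims}. The slopes $\pm1,\pm2,\pm3$ are small Seifert.
For each of them, the ratio in \eqref{eqims} with $\alpha=\mu$ is $4$.

The $A$-polynomial \cite{ccgls} gives $I_\lambda=I_\mu^4-5I_\mu^2+2$ on the
norm curve. Hence
\begin{align*}
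I_\lambda-I_\mu&=(I_\mu+2)(I_\mu^3-2I_\mu^2-I_\mu+1),\\
I_\lambda-I_{2\mu}&=I_\mu^4-6I_\mu^2+4 .
\end{align*}
The first expression vanishes at $I_\mu=1+2\cos(2\pi/7)>2$, and the second at
$I_\mu^2=3+\sqrt5>4$. As the knot is amphicheiral, the fillings along $1$ and
$2$ both have irreducible representations in which $\mu$ is hyperbolic. So
$\mu$ has infinite order in both base groups. The nearest strict boundary
slope is $4$, at distance $3$ from $1$ and at distance $2$ from $2$. Equality
therefore holds in both parts of Theorem~\ref{main}.

\subsection{The trefoil}

The only strict boundary slope of the right-handed trefoil is $6$. For
$d\ge2$, the slope $6+d$ is small Seifert with orders $(2,3,d)$, and $\mu$ has
order $d$ in the base group. Its distance from $6$ is $d$. So for general
knots the hypothesis of infinite order cannot be omitted from
Theorem~\ref{main}, and hyperbolicity cannot be omitted from
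Theorem~\ref{one}.

Here there is a single curve, on which $\deg f_\mu=2$, and the sum of
$I_{2\mu}$ over $\Sigma$ is $-2$. Thus \eqref{eqcount} holds. For a hyperbolic
knot, the extra character supplied by Theorem~\ref{orb} is what rules out
this equality.

\end{document}
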